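# A sharp quantitative form of the Narita–Puthenpurakal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a Cohen–Macaulay module of dimension $d\ge2$ and $I$ an ideal of definition. Puthenpurakal proved that $e_2=\dots=e_d=0$ if and only if the graded module $\widetilde G$ of the Ratliff–Rush filtration has minimal multiplicity. We remove the vanishing hypothesis. If $\eta=\max_{2\le i\le d}|e_i|$, then $\operatorname{reg}\widetilde G\le 1+\frac12(36\eta)^{\frac12(3/2)^{d-2}}$, and the exponent is optimal in every dimension. We also extend his theorem to the sequences $e_i=\binom ri$. For arbitrary good filtrations we determine all possible Hilbert–Samuel polynomials, and the optimal bounds for regularity and depth in terms of $e_2,\dots,e_d$.

## 1. Introduction

Let $(A,\mathfrak m)$ be a Noetherian local ring, $M$ a finitely generated Cohen–Macaulay module of dimension $d\ge2$, and $I\subseteq\mathfrak m$ an ideal with $\lambda(M/IM)<\infty$.

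A *good filtration* $\mathcal F$ is a chain $M=F_0\supseteq F_1\supseteq\cdots$ with $IF_n\subseteq F_{n+1}$ for all $n$, and equality for $n\gg0$. We allow $F_1=M$. Put $G(\mathcal F)=\bigoplus F_n/F_{n+1}$ and
$$h_{\mathcal F}(z)=(1-z)^{d+1}\sum_{n\ge0}\lambda(M/F_{n+1})z^n=\sum_{i\ge0}e_i(z-1)^i .$$
The Hilbert–Samuel polynomial is then $\sum_{i=0}^d(-1)^ie_i\binom{n+d-i}{d-i}$.

The *Ratliff–Rush filtration* $\widetilde F_n=\bigcup_k(F_{n+k}:_MI^k)$ has the same coefficients $e_0,\dots,e_d$. We write $\widetilde G=G(\widetilde{\mathcal F})$ and $\widetilde h=h_{\widetilde{\mathcal F}}$.

### Previous results

For the $I$-adic filtration, the following results are known.

* Narita [N] proved that $e_2\ge0$ and described the case $e_2=0$ in dimension two. Puthenpurakal [P1, Theorem 6.2] proved that $e_2=\dots=e_d=0$ if and only if $\widetilde G$ has *minimal multiplicity*, meaning that it is Cohen–Macaulay and $\deg\widetilde h\le1$. By the Valabrega–Valla criterion, this is equivalent to $\operatorname{reg}\widetilde G\le1$.
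* In a Cohen–Macaulay ring, $e_2=\dots=e_{d-1}=0$ implies $(-1)^de_d\ge0$. This is due to Puthenpurakal [P2, Theorem 1.4], who also transferred these conclusions to maximal Cohen–Macaulay modules. D'Cruz, Mandal and Priya [DMP] gave another proof.
* For integrally closed ideals, Saloni and Yadav [SY1] proved several bounds for $e_3$. In terms of $e_2$ alone they obtain $e_3\le(e_2-1)^2/2$. Integrally closed ideals for which $e_2-e_1+e_0-\lambda(A/I)$ is $0$ or $1$ are studied in [SY2, PS].
* In two-dimensional rings, the Ratliff–Rush filtration has reduction number at most $e_2+1$ (Mandal–Saloni; see [SY1, §3]). The general regularity bounds in higher dimension involve $e_0$. For example, Dung and Hoa [DH] prove $\operatorname{reg}G_I(A)\le(\xi+1)^{2^{d-1}}-2$, where $\xi=\max_{0\le i<d}|e_i|$, when $A$ has positive depth and $A/I$ is equicharacteristic.

### New results

Each of the next three theorems contains Puthenpurakal's theorem as its first case, namely $\eta=0$, $r=1$ and $g=0$ respectively. To my knowledge, the only other cases known before are those covered by the results above and a few cases with small $e_2$ recorded in [SY1].

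Put $\alpha_d=\frac12(\frac32)^{d-2}$.

**Theorem 1.** *For the $I$-adic filtration on $M$, put $\eta=\max_{2\le i\le d}|e_i|$. Then*
$$\operatorname{reg}\widetilde G\le 1+\tfrac12(36\eta)^{\alpha_d}.$$
*The exponent is optimal. More precisely, there is $\gamma_d>0$ such that, for every large integer $\eta$, some $\mathfrak m$-primary ideal in a $d$-dimensional Cohen–Macaulay local ring satisfies*
$$e_2=\eta,\qquad e_3=\dots=e_d=0,\qquad \operatorname{reg}\widetilde G\ge \gamma_d\,\eta^{\alpha_d}.$$

The bound does not involve $e_0$, $e_1$, the ring, or a reduction number. Corollary 8 deduces a bound for the regularity of $G_I(M)$ itself.

**Theorem 2.** *Let $d\ge3$. For the $I$-adic filtration, write $e_2=\binom r2+s$ with $0\le s<r$.*

(a) *We have $e_3\le\binom r3+\binom s2$.*

(b) *Suppose $3\le k\le d$ and $e_i=\binom ri$ for $2\le i<k$. Then $\delta:=(-1)^k\big(e_k-\binom rk\big)\ge0$. If $k=d$, then $\operatorname{reg}\widetilde G\le r+t$, where $t$ is the largest integer with $\binom{t+1}2\le\delta$.*

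(c) *We have $e_i=\binom ri$ for all $2\le i\le d$ if and only if $\deg(\widetilde h(z)-z^r)\le1$. In that case $\operatorname{depth}\widetilde G\ge d-1$ and $\operatorname{reg}\widetilde G\le r$, and $\widetilde G$ is Cohen–Macaulay if $r=1$.*

*In (b), every $\delta\ge0$ occurs for every $r$ and $k$. In particular, (a) is sharp when $s=0$. For $r=1$, the regularity bound in (b) is attained for every $\delta\ge1$.*

Thus the optimal upper bound for $e_3$ has order $e_2^{3/2}$, and integral closedness is not needed.

A *Gotzmann sequence* is a possibly empty sequence $a$ of integers $d-2\ge a_1\ge\dots\ge a_g\ge0$. Put
$$\Gamma_a(n)=\sum_{i=1}^g\binom{n+a_i-i+1}{a_i}.$$
This polynomial determines $a$, because $a_1=\deg\Gamma_a$ and one can then subtract the first term and repeat.

**Theorem 3.** *Consider all good filtrations on Cohen–Macaulay modules of dimension $d\ge2$.*

(a) *A tuple of integers $(e_2,\dots,e_d)$ occurs if and only if there is a Gotzmann sequence $a$ with*
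$$\sum_{i=2}^d(-1)^ie_i\binom{n+d-i}{d-i}=\Gamma_a(n).$$

(b) *Every filtration with these coefficients satisfies $\operatorname{reg}\widetilde G\le g+1$. If $g>0$, then $\operatorname{depth}\widetilde G\ge a_g+1$. If $g=0$, then $\widetilde G$ is Cohen–Macaulay. For every $a$, the bounds are attained simultaneously by a multiplicative filtration of ideals in a Cohen–Macaulay ring.*

(c) *Given $e_0,e_1\ge1$, write $e_1=qe_0+p$ with $1\le p\le e_0$. The Hilbert–Samuel polynomials with these first two coefficients are exactly*
$$(e_0-p)\binom{n-q+d}{d}+p\binom{n-q+d-1}{d}+\Gamma_a(n-q),$$
*where $a$ is a Gotzmann sequence. The only other possibility is $e_1=\dots=e_d=0$.*

The proofs combine Puthenpurakal's comparison of Ratliff–Rush filtrations modulo a superficial element with Mumford's inductive method for bounding regularity. The exponent $3/2$ arises because, for adic filtrations, the discrepancy in this comparison is controlled by a linearly presented module.

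I do not determine the exact set of tuples $(e_2,\dots,e_d)$ for adic filtrations, and the constant $36$ is not optimized.

## 2. Preliminaries

Passing to $A[X]_{\mathfrak mA[X]}$, we assume that the residue field $\kappa$ is infinite. Call $\mathcal F$ *closed* if $\mathcal F=\widetilde{\mathcal F}$, and *eventually adic* if $F_n=I^nM$ for $n\gg0$.

We use the following standard facts about good filtrations on Cohen–Macaulay modules of positive dimension; see [RV] and [P2, §§2, 3, 5].

**(F1)** The filtration $\widetilde{\mathcal F}$ is good and closed, and $\widetilde F_n=F_n$ for $n\gg0$. A filtration is closed if and only if its graded module has positive depth.

**(F2)** If $\mathcal F$ is closed, there is an $M$-regular element $x\in I$ with $F_{n+1}:x=F_n$ for all $n\ge0$. Let $\mathcal E$ be the image of $\mathcal F$ on $M/xM$. Then the degree-one form $x^*$ is regular on $G(\mathcal F)$, with quotient $G(\mathcal E)$. In particular $h_{\mathcal F}=h_{\mathcal E}$.

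**(F3)** If $\mathcal E$ is a good filtration in dimension one, there is a regular element $y\in I$ such that $\sigma_j=\lambda(E_{j+1}/yE_j)$ vanishes for $j\gg0$. Moreover $\lambda(E_j/E_{j+1})=e_0-\sigma_j$ for all $j\ge0$.

Let $R=A[I\tau]$ be the Rees algebra. Write $H^i$ for local cohomology with support in $R_+$, and put $\operatorname{reg}U=\max\{n+i:H^i(U)_n\ne0\}$.

If a standard graded polynomial ring $T$ over $A$ maps to $R$ and $U$ is finite over $T$, then $H^i(U)$ can be computed over $T$. In that case $U$ is generated over $T$ in degrees at most $\operatorname{reg}U$. Regularity is unchanged modulo a regular linear form. See [BS] for these facts.

Put $\mathcal R(\mathcal F)=\bigoplus_{n\ge0}F_n\tau^n$. Part (a) of the next lemma is the version for filtrations of a well-known result of Ooishi.

**Lemma 4.**

(a) *$\operatorname{reg}\mathcal R(\mathcal F)=\operatorname{reg}G(\mathcal F)$.*

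(b) *If $\widetilde F_n=F_n$ for all $n\ge N$, then $\operatorname{reg}G(\mathcal F)\le\max\{\operatorname{reg}G(\widetilde{\mathcal F}),N\}$.*

(c) *If $\mathcal F$ is closed and $\dim M\ge2$, then $H^i(\mathcal R(\mathcal F))_n=0$ for $i\le1$ and $n\ge0$.*

*Proof.* Write $\mathcal R=\mathcal R(\mathcal F)$ and $G=G(\mathcal F)$. Let $\mathcal R'=\bigoplus_{n\in\mathbb Z}F_n\tau^n$, where $F_n=M$ for $n<0$. The quotient $\mathcal R'/\mathcal R$ is $R_+$-torsion and lives in negative degrees. Hence $H^i(\mathcal R)_n=H^i(\mathcal R')_n$ whenever $i\ge2$ or $n\ge0$.

(a) Both regularities are nonnegative, so fix $c\ge0$. The sequence $0\to\mathcal R'(1)\to\mathcal R'\to G\to0$ gives exact sequences
$$H^i(\mathcal R')_{n+1}\to H^i(\mathcal R')_n\to H^i(G)_n\to H^{i+1}(\mathcal R')_{n+1}.$$
Thus $\operatorname{reg}\mathcal R\le c$ implies $\operatorname{reg}G\le c$. Conversely, if $\operatorname{reg}G\le c$, the first map is onto whenever $n+i>c$. Since $H^i(\mathcal R')_n=0$ for $n\gg0$, descending induction gives $\operatorname{reg}\mathcal R\le c$.

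(b) The quotient $\mathcal R(\widetilde{\mathcal F})/\mathcal R$ has finite length and vanishes in degrees at least $N$. Apply (a) and the long exact cohomology sequence.

(c) For $i\le1$ we have $H^i(M[\tau^{\pm1}])=H^i_I(M)[\tau^{\pm1}]=0$. Hence $H^0(\mathcal R')=0$ and
$$H^1(\mathcal R')\cong H^0\big(M[\tau^{\pm1}]/\mathcal R'\big)=\bigoplus\widetilde F_n/F_n=0.\qquad\square$$

The next lemma is a known consequence of the Buchsbaum–Rim complex.

**Lemma 5.** *Let $V$ be a graded module of finite length over $S=\kappa[Y_1,\dots,Y_\mu]$, with a presentation $S(-1)^N\to S^b\to V\to0$. Then $V_n=0$ for $n\ge b$.*

*Proof.* We may assume $b,\mu\ge1$. The presentation matrix has rank $b$ at every geometric point of $\mathbb P^{\mu-1}$.

Choose $b+\mu-1$ linear combinations of its columns with constant coefficients. At a fixed point, the choices having rank less than $b$ form a set of codimension $\mu$. Since $\mu>\dim\mathbb P^{\mu-1}$, a general choice has rank $b$ everywhere. Its cokernel $V'$ has finite length and maps onto $V$.

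The ideal of maximal minors of the new matrix has grade $\mu$, so the Buchsbaum–Rim complex resolves $V'$ [E, Theorem A2.10]. The $i$-th term of this complex is generated in degree $i$ for $i=0,1$, and in degree $b+i-1$ for $i\ge2$. Thus $\operatorname{reg}V'\le b-1$. $\square$

The following lemma is in the spirit of Rossi's determinantal bound for reduction numbers [R].

**Lemma 6.** *Let $\mathcal E$ be eventually adic, let $c\ge\operatorname{reg}G(\widetilde{\mathcal E})$, and put $b=\lambda(\widetilde E_c/E_c)$. Then $\widetilde E_n=E_n$ for all $n\ge c+b$.*

*Proof.* Choose a graded surjection $T=A[Y_1,\dots,Y_\mu]\to R$, and put $U=\mathcal R(\widetilde{\mathcal E})_{\ge c}$. The quotient $\mathcal R(\widetilde{\mathcal E})/U$ lives in degrees below $c$. Together with Lemma 4(a), this gives $\operatorname{reg}U\le c$.

Hence there is a surjection $T(-c)^\nu\to U$. Its kernel has regularity at most $c+1$, so it is generated in degrees $c$ and $c+1$.

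Consider the $\kappa[Y_1,\dots,Y_\mu]$-module
$$V=U/(\mathfrak mU+T\cdot E_c\tau^c).$$
After eliminating the relations of degree $c$, it has at most $b$ generators, all of degree $c$, and only linear relations. Since $\mathcal E$ is eventually adic, $I^{n-c}E_c=E_n=\widetilde E_n$ for $n\gg0$. Thus $V$ has finite length.

Lemma 5 gives $V_n=0$ for $n\ge c+b$. For these $n$, Nakayama's lemma gives $\widetilde E_n=I^{n-c}E_c\subseteq E_n$. $\square$

## 3. A positive decomposition of the $h$-polynomial

**Proposition 7.** *Let $\mathcal F$ be a closed good filtration on $M$, with $d\ge2$. There are polynomials $w_k=\sum_jw_{k,j}z^j$, for $2\le k\le d$, with nonnegative integer coefficients, such that*
$$h_{\mathcal F}(z)=e_0-e_1(1-z)+\sum_{k=2}^d(1-z)^kw_k(z).\tag{1}$$
*Put $\rho_1=0$ and $\rho_k=1+\deg(w_2+\dots+w_k)$, where $\deg0=-1$. The $w_k$ can be chosen so that the following hold.*

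(a) *For $0\le j<\rho_k$, the coefficient of $z^j$ in $w_2+\dots+w_k$ is positive.*

(b) *$\operatorname{reg}G(\mathcal F)\le\rho_d+1$.*

(c) *If $1\le l\le d$ and $w_k=0$ for all $k>l$, then $\operatorname{depth}G(\mathcal F)\ge d+1-l$.*

(d) *We have $e_1\ge0$ and $w_{2,j}\ge e_1-(j+1)e_0$. If $e_1=0$, then $\operatorname{reg}G(\mathcal F)=0$ and all $w_k$ vanish.*

(e) *If $\mathcal F$ is eventually adic, then $w_{2,0}>w_{2,1}>\dots>w_{2,\rho_2}=0$, and*
$$w_k(1)\ge\binom{\rho_k-\rho_{k-1}+1}2\qquad(2\le k\le d).$$

*Proof.* We use induction on $d$. Choose $x$ and $\mathcal E$ as in (F2). Then $G(\mathcal F)$ and $G(\mathcal E)$ have the same regularity and the same $h$-polynomial, and their depths differ by one.

**The case $d=2$.** Take $y$ and $\sigma_j$ as in (F3). Then $0\le\sigma_j\le e_0$ and
$$h_{\mathcal F}=e_0-(1-z)\sum_j\sigma_jz^j.$$
Hence $e_1=\sum\sigma_j$, and (1) holds with $w_{2,j}=\sum_{i>j}\sigma_i$. This proves (a) and the inequalities in (d).

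Multiplication by $y^*$ from $G(\mathcal E)_j$ to $G(\mathcal E)_{j+1}$ is onto if $\sigma_j=0$. It is injective if $\sigma_{j+1}=0$.

Suppose that $\sigma_j=0$ for all $j\ge c$. Then the localization map $G(\mathcal E)\to G(\mathcal E)_{y^*}$ is bijective in degrees at least $c$, so $\operatorname{reg}G(\mathcal E)\le c$. Taking $c=\rho_2+1$ proves (b). Taking $c=0$ when $e_1=0$ finishes (d). If $w_2=0$, then $y^*$ is regular on $G(\mathcal E)$, which proves (c).

Now let $\mathcal F$ be eventually adic. We claim that $\sigma_c=0$ implies $\sigma_j=0$ for all $j\ge c$. (Compare Mafi's result on Ratliff–Rush reduction numbers [M].)

Put $J=(x,y)$. Since $F_{c+1}:x=F_c$, the equality $\sigma_c=0$ gives $F_{c+1}=JF_c$. Hence $IF_c=JF_c$. For $n\gg0$ it follows that
$$F_{n+c}=I^{n+c}M\subseteq I^nF_c=J^nF_c.$$
Let $T=A[X,Y]$ act through $x\tau$ and $y\tau$. We have shown that the $T$-submodule generated by $F_c\tau^c$ agrees with $\mathcal R(\mathcal F)$ in large degrees.

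The functor $H^2_{T_+}$ is right exact. Therefore $H^2(\mathcal R(\mathcal F))$ is a quotient of a sum of copies of $H^2_{T_+}(T(-c))$, and vanishes in degrees above $c-2$. Higher cohomology vanishes as well. With Lemma 4(c), this gives $\operatorname{reg}\mathcal R(\mathcal F)\le c$. Thus $F_{j+1}=JF_j$ for all $j\ge c$, which proves the claim.

Consequently $w_{2,j-1}-w_{2,j}=\sigma_j>0$ for $1\le j\le\rho_2$. This proves (e).

**The case $d\ge3$.** Take $w_2,\dots,w_{d-1}$ from the induction hypothesis applied to $\widetilde{\mathcal E}$. Put
$$W=\mathcal R(\widetilde{\mathcal E})/\mathcal R(\mathcal E),\qquad w_{d,j}=\lambda(W_{j+1}).$$
The module $W$ has finite length and $W_0=0$. Since $\dim M/xM=d-1$, we have $h_{\mathcal E}=h_{\widetilde{\mathcal E}}+(1-z)^dw_d$. This proves (1).

By induction and Lemma 4(a), the module $\mathcal R(\widetilde{\mathcal E})$ is generated in degrees at most $\rho_{d-1}+1$. The same is then true of $W$. So if $w_{d,j}=0$ for some $j\ge\rho_{d-1}$, all later coefficients of $w_d$ vanish. This proves (a).

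Since $W_n=0$ for $n\ge\rho_d+1$, Lemma 4(b) proves (b).

For $l=d$, statement (c) follows from (F1). For $l<d$ we have $W=0$, so $\mathcal E=\widetilde{\mathcal E}$ and (c) follows by induction.

The inequalities in (d) are inherited from $\widetilde{\mathcal E}$. If $e_1=0$, then $W$ is generated in degree zero by induction. Hence $W=0$, which finishes (d).

Finally, suppose that $\mathcal F$ is eventually adic. Then so are $\mathcal E$ and $\widetilde{\mathcal E}$, and only the case $k=d$ of (e) remains. We may assume $\rho_d>\rho_{d-1}$, so that $W_{\rho_d}\ne0$. For $\rho_{d-1}\le j<\rho_d$, Lemma 6 with $c=j+1$ gives $\rho_d<j+1+w_{d,j}$. Thus $w_{d,j}\ge\rho_d-j$. Summing over these $j$ proves (e). $\square$

From now on we apply the proposition to the Ratliff–Rush filtration, and write $m_k=w_k(1)$. Expanding (1) at $z=1$ gives
$$(-1)^ke_k=m_k+\sum_{l=1}^{k-2}(-1)^l\sum_j\binom jl w_{k-l,j}\qquad(2\le k\le d).\tag{2}$$

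## 4. The bounds for adic filtrations

The sharpness assertions are proved in Section 6.

### Proof of the bound in Theorem 1

Formula (2) and Proposition 7(e) give
$$m_k\le\eta+\sum_{l=1}^{k-2}m_{k-l}\frac{\rho_{k-l}^{\,l}}{l!},\qquad \rho_k\le\rho_{k-1}+\sqrt{2m_k}.\tag{3}$$
If $\eta=0$, then all $w_k$ vanish. So $\widetilde G$ is Cohen–Macaulay, $\deg\widetilde h\le1$, and $\operatorname{reg}\widetilde G\le1$.

Suppose $\eta\ge1$, and put $u_k=(36\eta)^{\alpha_k}$. Then $u_2\ge6$ and $u_{k+1}=u_k^{3/2}$. We prove by induction that
$$m_k\le u_k^2/36,\qquad\rho_k\le u_k/2 .$$
For $k=2$ this follows at once from (3).

Let $k\ge3$. Since $l+2\le2(3/2)^l$, we have $u_{k-l}^{l+2}\le u_k^2$. Also $36\eta=u_2^2\le u_k^2/6$. Therefore
$$36m_k\le u_k^2\Big(\frac16+\sum_{l\ge1}\frac1{2^l\,l!}\Big)<u_k^2,$$
and then
$$\rho_k\le\frac{u_{k-1}}2+\frac{\sqrt2}6u_k\le\Big(\frac1{2\sqrt6}+\frac{\sqrt2}6\Big)u_k<\frac{u_k}2.$$
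Proposition 7(b) now gives $\operatorname{reg}\widetilde G\le1+u_d/2$. $\square$

### Proof of Theorem 2(a)–(c)

For $t\ge0$ put $\pi_t(z)=\sum_{j=0}^{t-1}(t-j)z^j$. We use the elementary identities
$$(1-z)^2\pi_t=t-(t+1)z+z^{t+1},\qquad\sum_{j=0}^{t-1}(t-j)\binom jl=\binom{t+1}{l+2}.\tag{4}$$

Put $v=\sum v_jz^j=\pi_{r-1}+\sum_{0\le j<s}z^j$. Then $v(1)=e_2=w_2(1)$. We claim that
$$\sum_{j\ge l}w_{2,j}\le\sum_{j\ge l}v_j\qquad\text{for all }l\ge1.$$
By Proposition 7(e), the coefficients of $w_2$ decrease strictly until they reach zero. There are two cases.

* If $w_{2,l}\le\max\{r-1-l,0\}$, then $w_{2,j}\le\max\{r-1-j,0\}\le v_j$ for all $j\ge l$.
* Otherwise $w_{2,j}\ge\max\{r-j,1\}\ge v_j$ for all $j<l$. The claim then follows from $w_2(1)=v(1)$.

Summing the claim over $l$, and using (2) and (4), we obtain
$$e_3+m_3=\sum_jjw_{2,j}\le\sum_j jv_j=\binom r3+\binom s2,\tag{5}$$
with equality only if $w_2=v$. This proves (a).

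In (b) we have $s=0$. For $k=3$, inequality (5) gives $0\le m_3\le\delta$. For $k>3$, it forces $w_2=\pi_{r-1}$ and $w_3=0$. Formulas (2) and (4) then give, successively, $w_4=\dots=w_{k-1}=0$ and $m_k=\delta$. In both cases $\delta\ge0$.

Suppose $k=d$. Proposition 7(e) gives $\rho_{d-1}=\rho_2\le r-1$. Since $m_d\le\delta$, it also gives $\rho_d-\rho_{d-1}\le t$. Hence $\operatorname{reg}\widetilde G\le r+t$, proving (b).

If $e_i=\binom ri$ for all $2\le i\le d$, the same argument gives $w_2=\pi_{r-1}$ and $w_3=\dots=w_d=0$. The conclusions of (c) follow from (1), (4) and Proposition 7(b),(c). The converse follows by expanding $z^r$ at $z=1$. $\square$

**Corollary 8.** *For the $I$-adic filtration, put*
$$c=\max\{1,\operatorname{reg}\widetilde G\},\qquad \chi=e_1-e_0+\lambda(M/IM),\qquad N=c+\chi\binom{c+d-2}{d-1}.$$
*Then $\widetilde{I^nM}=I^nM$ for $n\ge N$, and $\operatorname{reg}G_I(M)\le N$. In particular, $e_2=\dots=e_d=0$ implies $\operatorname{reg}G_I(M)\le\chi+1$.*

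*Proof.* Choose $J\subseteq I$ generated by a superficial sequence of length $d$. This sequence is $M$-regular, and $\lambda(M/JM)=e_0$. For every $n\ge0$,
$$\lambda(M/I^{n+1}M)\le\lambda(M/J^nIM)=e_0\binom{n+d-1}d+\lambda(M/IM)\binom{n+d-1}{d-1}.$$
On the other hand, (1) gives
$$\lambda\big(M/\widetilde{I^{n+1}M}\big)\ge e_0\binom{n+d}d-e_1\binom{n+d-1}{d-1}.$$
Subtracting at $n=c-1$ yields $\lambda(\widetilde{I^cM}/I^cM)\le N-c$. Now apply Lemmas 6 and 4(b). $\square$

## 5. The constraints for arbitrary filtrations

Let $q\ge0$. Call a finite multiset of pairs $(b,j)$ of nonnegative integers *$q$-standard* if, for each pair $(b,j)$ with $j>q$, it contains a pair $(b',j-1)$ with $b'\ge b$. We call $j$ the *level* of the pair. The *polynomial* of the multiset is $\sum\binom{n-j+b}b$.

The next lemma is the numerical form of Dubé's passage from standard to exact cone decompositions [D]. Compare also the proof in [MS] of Gotzmann's regularity theorem [G].

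**Lemma 9.** *The polynomial of a $q$-standard multiset with first entries at most $d-2$ equals $\Gamma_a(n-q)$ for a Gotzmann sequence $a$. Each integer occurs in $a$ at least as often as it occurs as a first entry in the multiset.*

*Proof.* To *raise* a pair $(b,j)$ means to replace it by $(b,j+1)$ and, if $b>0$, to add the pair $(b-1,j)$. Raising preserves the polynomial, by Pascal's identity. It never decreases the number of pairs with a given first entry.

Allow $(b,j)$ to be raised if $j<q$, or if the multiset contains another pair $(b',j)$ with $b'\ge b$. An allowed raising preserves $q$-standardness.

Perform all allowed raisings, treating the values of $b$ in decreasing order. While $b$ is being treated, the number $m$ of pairs with first entry at least $b$ is constant. By standardness, their levels stay below $q+m$. Each raising increases the sum of these levels, so this stage terminates. Later stages change neither these pairs nor whether they can be raised.

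At the end, all levels are distinct and at least $q$. By standardness they are $q,q+1,\dots,q+g-1$ for some $g$, and the corresponding first entries are nonincreasing. $\square$

### Proof of the necessary conditions and bounds in Theorem 3

Form the multiset containing $w_{k,j}$ copies of $(d-k,j)$ for all $k$ and $j$. It is $0$-standard by Proposition 7(a). Dividing (1) by $(1-z)^{d+1}$ shows that its polynomial is $\sum_{i=2}^d(-1)^ie_i\binom{n+d-i}{d-i}$. Lemma 9 therefore proves necessity in (a).

The lemma also gives $g\ge\sum_km_k$, and Proposition 7(a) gives $\sum_km_k\ge\rho_d$. Thus $\operatorname{reg}\widetilde G\le g+1$. If $g=0$, all $w_k$ vanish. If $g>0$, then $w_k=0$ whenever $d-k<a_g$. The assertions about depth in (b) now follow from Proposition 7(c).

For (c), the case $e_1\le0$ is settled by Proposition 7(d). If $e_1\ge1$, put $w^0=\sum_{0\le j<q}\big(e_1-(j+1)e_0\big)z^j$. A direct calculation gives
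$$e_0-e_1(1-z)+(1-z)^2w^0=(e_0-p)z^q+pz^{q+1}.$$
By Proposition 7(d), the polynomial $w_2-w^0$ has nonnegative coefficients. Replacing $w_2$ by $w_2-w^0$ removes from our multiset only pairs of level below $q$. The remaining multiset is therefore $q$-standard. Formula (1) and Lemma 9 give the required form of the Hilbert–Samuel polynomial. $\square$

## 6. Sharpness

Let $S=\kappa[x_1,\dots,x_d]$, and let $(P,\mathfrak n)$ be its localization at the origin. Let $K\subseteq S^b$ be a graded submodule such that $B=S^b/K$ has dimension less than $d$. On $D=P^b$ define a good $\mathfrak n$-filtration by
$$D_0=D,\qquad D_n=\mathfrak n^nD+PK_{n-1}\quad(n\ge1).$$
Comparing homogeneous components gives an isomorphism of $S$-modules and a length formula:
$$G(D)\cong B\oplus K(-1),\qquad\lambda(D/D_{n+1})=b\binom{n+d-1}d+\dim_\kappa B_n.\tag{6}$$
If $B\ne0$, the cohomology sequence of $0\to K\to S^b\to B\to0$ gives
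$$\operatorname{depth}G(D)=\operatorname{depth}B,\qquad\operatorname{reg}G(D)=\operatorname{reg}B+2.\tag{7}$$

### 6.1. Completion of the proof of Theorem 3

We use the usual saturated lexicographic ideals. Put $K_\emptyset=S$. For a nonempty Gotzmann sequence $a$, put $a'=(a_2,\dots,a_g)$ and $c=d-1-a_1$, and define
$$K_a=(x_1,\dots,x_{c-1})+x_cK_{a'}.$$
Since $x_1,\dots,x_{c-1}\in K_{a'}$, we have $K_a:x_c=K_{a'}$. This gives an exact sequence
$$0\to(S/K_{a'})(-1)\to S/K_a\to\kappa[x_{c+1},\dots,x_d]\to0.$$
By induction on $g$, the ring $S/K_a$ has Hilbert polynomial $\Gamma_a$ and depth $a_g+1$. The same induction shows that its $(a_g+1)$-st local cohomology is nonzero in degree $g-2-a_g$. Thus its regularity is at least $g-1$.

Let $D^a$ be the filtered module defined by $K_a\subseteq S$. By (6), its Hilbert–Samuel polynomial is $\binom{n+d-1}d+\Gamma_a(n)$. This proves sufficiency in (a).

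If $g>0$, then (7) shows that $G(D^a)$ has depth $a_g+1>0$ and regularity at least $g+1$. If $g=0$, then $G(D^a)=S(-1)$. In both cases the filtration is closed and attains the bounds in (b).

For a ring example, take $P\oplus D^a$ with $(D^a)^2=0$, filtered by the ideals $\mathfrak n^n\oplus D^a_n$. This filtration is multiplicative. Its graded module is $S\oplus G(D^a)$, so the regularity, the depth and $e_2,\dots,e_d$ are unchanged.

For (c), take the direct sum of $D^a$, of $p-1$ copies of $D^\emptyset$, and of $e_0-p$ copies of $P$ with its $\mathfrak n$-adic filtration. Then replace the resulting filtration $F_n$ by $F_{\max\{n-q,0\}}$. This realizes the polynomial in (c). $\square$

### 6.2. Adic examples

For $2\le k\le d$ and $t\ge1$, we construct a filtered module $D=D(k,t)$ of the type above, with two properties.

1. The module $B$ is Cohen–Macaulay of dimension $d-k+1$, with Hilbert series $\pi_t(z)/(1-z)^{d-k+1}$. In particular $\operatorname{reg}B=t-1$.
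2. The module $D$ has a commutative, associative, nilpotent $P$-bilinear multiplication such that $\mathfrak n\oplus D_1$ is an ideal of the ring $P\oplus D$, and $(\mathfrak n\oplus D_1)^n=\mathfrak n^n\oplus D_n$.

**The case $k=2$.** Take a basis $v_0,\dots,v_t$ and put $K=\bigoplus_jSx_1^jv_j$. Then $B=\bigoplus_{j=1}^tS/(x_1^j)$, which has property 1.

Define $v_iv_j=x_1v_{i+j+1}$, where $v_l=0$ for $l>t$. We have $D_1=\mathfrak nD+Pv_0$, $v_0D\subseteq\mathfrak nD$, and $v_0^{j+1}=x_1^jv_j$. Property 2 follows.

**The case $k\ge3$.** Over $\kappa[x_1,x_2]$, let $C$ be the cokernel of the $t\times(t+1)$ matrix with $x_1$ on the diagonal, $x_2$ on the superdiagonal, and zeros elsewhere. Its maximal minors include $x_1^t$ and $x_2^t$, so $C$ has finite length. Its Buchsbaum–Rim resolution and (4) show that its Hilbert series is $\pi_t$.

Put $B=C\otimes_\kappa\kappa[x_k,\dots,x_d]$, with $x_3,\dots,x_{k-1}$ acting as zero. This has property 1. Moreover $B=S^t/(f_1,\dots,f_c)$, where all the $f_i$ have degree one.

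Adjoin basis elements $v_1,\dots,v_c$ to $S^t$, and let $K\subseteq S^{t+c}$ be generated by the $f_i$ and the $v_i$. The quotient is still $B$. Define $v_i^2=f_i$, and let all other products of basis elements be zero. All triple products vanish, and $D_1=\mathfrak nD+\sum Pv_i$. For $n\ge2$, the $D$-component of $(\mathfrak n\oplus D_1)^n$ is
$$\mathfrak n^nD+\sum_i\mathfrak n^{n-1}v_i+\sum_i\mathfrak n^{n-2}f_i=D_n.$$
This proves property 2.

**Combining the blocks.** Given finitely many such modules $D^{(1)},\dots,D^{(m)}$, put
$$A=P\oplus\bigoplus_\nu D^{(\nu)},\qquad I=\mathfrak n\oplus\bigoplus_\nu D^{(\nu)}_1,$$
where products between different blocks are zero. The ring $A$ is local and is finite and free over $P$. Hence it is Cohen–Macaulay of dimension $d$, and $I$ is primary to its maximal ideal.

Property 2 gives $G_I(A)\cong S\oplus\bigoplus_\nu G(D^{(\nu)})$ as $S$-modules. This has positive depth by (7), so $\widetilde G=G_I(A)$. By (4), (6) and (7), we have the following.

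* If at least one block is used, $\operatorname{reg}\widetilde G$ is the largest value of $t+1$ among the blocks $D(k,t)$.
* The coefficients $e_2,\dots,e_d$ are additive over the blocks. The block $D(k,t)$ contributes $0$ to $e_i$ for $2\le i<k$, and $(-1)^k\binom{t+1}{i-k+2}$ for $k\le i\le d$.

In particular, $D(k,1)$ adds $(-1)^k$ to $e_k$ and leaves the other coefficients among $e_2,\dots,e_d$ unchanged.

### 6.3. Sharpness in Theorem 2

Take the block $D(2,r-1)$, omitted if $r=1$, together with $\delta$ copies of $D(k,1)$. This realizes any $\delta\ge0$ in (b).

Now let $r=1$, $k=d$ and $\delta\ge1$, with $t$ as in (b). Take $D(d,t)$ together with $\delta-\binom{t+1}2$ copies of $D(d,1)$. Then $e_2=\dots=e_{d-1}=0$, $(-1)^de_d=\delta$, and $\operatorname{reg}\widetilde G=t+1$. $\square$

### 6.4. Sharpness in Theorem 1

Fix $d$ and let $\eta\to\infty$. Define integers $c_k$ and $t_k$ recursively by
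$$c_2=\eta,\qquad c_k=\sum_{l=1}^{k-2}(-1)^{l+1}\binom{t_{k-l}+1}{l+2}\quad(3\le k\le d),$$
where $t_k$ is the largest integer with $\binom{t_k+1}2\le c_k$.

We claim that $c_k>0$ for large $\eta$, and that $t_k\asymp\eta^{\alpha_k}$. This is clear for $k=2$. By induction, the $l$-th summand of $c_k$ has order $\eta^{(l+2)\alpha_{k-l}}$. For $l=1$ the summand is positive and the exponent is $2\alpha_k$. For $l\ge2$ the exponent is smaller, because $l+2<2(3/2)^l$. Hence $c_k$ is positive of order $\eta^{2\alpha_k}$, which proves the claim.

For each $k=2,\dots,d$, take one block $D(k,t_k)$ and $c_k-\binom{t_k+1}2$ copies of $D(k,1)$. The resulting ideal has $e_2=\eta$. For $3\le k\le d$, it has
$$(-1)^ke_k=c_k+\sum_{l=1}^{k-2}(-1)^l\binom{t_{k-l}+1}{l+2}=0.$$
Finally, $\operatorname{reg}\widetilde G\ge t_d+1$, and $t_d\asymp\eta^{\alpha_d}$. This completes the proof of Theorem 1. $\square$
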